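\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\G}{{\mathcal G}}
\renewcommand{\H}{{\mathcal H}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\title[Quadratic differentials and Kirchhoff's law]{Quadratic differentials on graphs, Kirchhoff's law and the chromatic polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kenyon and Lam that the realizations of a generic holomorphic quadratic differential on a graph are counted by a value of the chromatic polynomial. The realizations form a fiber of the polynomial map ``power equals voltage times current". The power on an edge vanishes on two hyperplanes, which correspond to contracting and deleting the edge, and Tellegen's identity shows that no solution is lost as this power tends to zero.
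\end{abstract}

\maketitle

\section{Introduction}

Take a finite simple graph $\G=(V,E)$ whose vertices are divided into a \emph{boundary} $V_b$ and an \emph{interior} $V_{int}$, no two boundary vertices being adjacent. Write $\G_{int}$ for the subgraph induced on $V_{int}$.

\begin{definition}
A \emph{holomorphic quadratic differential} on $\G$ is a function $q:E\to\R$ such that
\be\label{qsum}\sum_{v\sim u}q_{uv}=0\qquad\text{for all }u\in V_{int}.\ee
A \emph{realization} of $q$ is a map $z:V\to\C$, with different values at the two ends of each edge, such that
\be\label{zsum}\sum_{v\sim u}\frac{q_{uv}}{z_u-z_v}=0\qquad\text{for all }u\in V_{int}.\ee
\end{definition}

\begin{problem}
Count the realizations of $q$ which take prescribed values on $V_b$.
\end{problem}

Kenyon and Lam \cite[Theorem 7]{KL} solved this problem for generic $q$ when there are $k\ge2$ boundary vertices, with distinct values, each adjacent to the whole interior. The answer is $(-1)^{|V_{int}|}\chi_{\G_{int}}(2-k)$, where $\chi$ is the chromatic polynomial. In Section \ref{cdsection} we give a short proof of their result (Theorem \ref{main}), for arbitrary distinct complex boundary values. The only tools are the inverse function theorem and the textbook description of the generic fiber of a polynomial map.

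The idea is to treat the summands of (\ref{zsum}) as unknown currents. Then (\ref{zsum}) becomes linear, and each edge $e$ contributes an equation $q_e=x_eI_e$, where $x_e$ is the voltage across it and $I_e$ is the current. In these variables we can set $q_e=0$ outright, and the equation factors. Either there is no current, which deletes $e$, or there is no voltage, which contracts it. It remains to check that no solution escapes as $q_e\to0$, and this takes one summation by parts (Lemma \ref{compact}).

In Section \ref{orientsection}, which the proof does not use, we recover the formulas of \cite{KL} for $\chi$ in terms of orientations and as an integral.

\section{Background}

Equations (\ref{qsum}) and (\ref{zsum}) come from work of Lam and Pinkall \cite{LP} in discrete differential geometry. Abrams and Kenyon \cite{AK} studied (\ref{zsum}) alone, as a Dirichlet problem with prescribed edge energies.

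The M\"obius reduction below and the plan of letting one $q_e$ tend to $0$ are taken from \cite{KL}. There the solutions are followed along a path in $q$, with unwanted degenerations excluded by an appeal to genericity. Solutions on the two smaller graphs are lifted back using the Green's function and transfer currents, and the count is finished with the Tutte polynomial. We need none of these steps.

The theorem can also be deduced from the theory of hyperplane arrangements, since (\ref{zsum}) describes the critical points of $\prod(z_u-z_v)^{q_{uv}}$; see Lutz \cite{Lutz}. For real boundary values, Varchenko's theorem \cite{Var} matches critical points with bounded chambers, which can then be counted by a theorem of Zaslavsky or of Stanley. Reinke and Silversmith \cite{RS} carry this out for the present graphs, and also express the answer as an intersection number on a moduli space of curves. The chamber argument does not apply to prescribed complex boundary values. These are covered by the theorem of Orlik and Terao \cite{OT} (see also \cite{Sil,Huh}), whose proofs go through Morse theory or Chern classes and produce an Euler characteristic.

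The closest argument to ours is that of Denham, Garrousian and Schulze \cite{DGS}. Using logarithmic derivations, they split the locus $q_e=0$ in a projective variety of critical points into a deletion and a restriction, and then compute in a Chow ring. Gross and Rodriguez \cite{GR} use the same splitting to get an inequality for more general likelihood equations. Currents are used as variables in \cite{AK}, and the corresponding product parametrization is standard for arrangements \cite{HS}. The condition on partial sums in Lemma \ref{compact} is a crude form of Varchenko's ``unbalanced" condition \cite{Var2}. What we add is the direct compactness argument of that lemma, which allows the whole count to be done in an affine space.

\section{Preliminaries}

\subsection{Generic fibers}\label{generic}
A statement holds for \emph{generic} $q$ if it holds off the zero set of some nonzero polynomial, which may depend on the graph and the boundary values. Generic points are dense, and finitely many generic conditions can be imposed at once. We allow $q$ to be complex. This includes the real case, because a nonzero polynomial cannot vanish on an open subset of $\R^m$.

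We use the following standard facts; see \cite[Propositions 7.16 and 14.4, and Lecture 11]{Harris}. Let $S$ be a complex affine space of dimension $m$ and $P:S\to\C^m$ a polynomial map.
\begin{enumerate}
\item[(a)] There is an integer $\deg P\ge0$ such that a generic $q$ has exactly $\deg P$ preimages, and $dP$ is invertible at each of them.
\item[(b)] A generic $q$ has no preimage on a given hyperplane of $S$.
\end{enumerate}

\subsection{M\"obius reduction}\label{mobius}
Suppose the boundary values are distinct and the boundary vertex $v_0$ is adjacent to the whole interior. Let $\H=\G\setminus\{v_0\}$. Condition (\ref{qsum}) just determines the values $q_{uv_0}$, so $q$ is an arbitrary function on the edges of $\H$.

Put $w_v=1/(z_v-z_{v_0})$ for $v\ne v_0$. For an edge $uv$ of $\H$ we have
$$\frac1{z_u-z_v}=w_u-\frac{w_u^2}{w_u-w_v},$$
and therefore, at an interior vertex $u$,
$$\sum_{v\sim u}\frac{q_{uv}}{z_u-z_v}=w_u\sum_{v\sim u}q_{uv}-w_u^2\sum_{v\sim u,\ v\ne v_0}\frac{q_{uv}}{w_u-w_v}.$$
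The first sum on the right is zero by (\ref{qsum}). So the realizations on $\G$ correspond bijectively to the nowhere zero solutions $w$ of (\ref{zsum}) on $\H$, with the transformed boundary values. These values are again distinct.

\section{Circuits}\label{circuits}

By a \emph{circuit} we mean a finite graph $\H$ with a nonempty boundary carrying fixed distinct values $a_b\in\C$, in which every interior vertex is joined to every boundary vertex and every edge has an interior endpoint. Loops and multiple edges are allowed. Thus if $e$ joins two distinct interior vertices, the deletion $\H-e$ and the contraction $\H/e$ are circuits too.

Orient the edges arbitrarily. A \emph{potential} is a complex function $w$ on the vertices with the given boundary values. Its \emph{voltage} across an edge $e$ from $u$ to $v$ is $x_e=w_u-w_v$. A \emph{current} is a complex function $I$ on the edges obeying Kirchhoff's law: at each interior vertex, inflow equals outflow. A \emph{state} is any pair $(w,I)$; we do not impose Ohm's law.

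The states form an affine space $S_\H$ of dimension $|E(\H)|$. Indeed, choose one edge from each interior vertex to the boundary. Kirchhoff's law determines the currents on the chosen edges, and the other currents together with the interior values of $w$ are free coordinates. Define the \emph{power map}
$$P_\H:S_\H\to\C^{E(\H)},\qquad P_\H(w,I)=(x_eI_e)_{e\in E(\H)}.$$
If $q$ has no zero entry, then $P_\H(w,I)=q$ means that $x_e\neq0$ and $I_e=q_e/x_e$ for all $e$, and Kirchhoff's law for this $I$ is equation (\ref{zsum}). Hence \emph{the fiber $P_\H^{-1}(q)$ is the set of solutions of (\ref{zsum}) on $\H$}.

Let $(w,I)$ be a state whose power $q$ has no zero entry, and let $w'$ be any potential, with voltages $x'$. Multiply the net outflow at each vertex $u$ by $w_u-w'_u$ and add. Every term is zero, since the first factor vanishes in the interior and the second on the boundary. Regrouping by edges gives Tellegen's identity \cite{Tel}, $\sum_fI_f(x_f-x'_f)=0$, that is,
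\be\label{tellegen}\sum_{f\in E(\H)}q_f\Big(1-\frac{x'_f}{x_f}\Big)=0.\ee

\section{Contraction and deletion}\label{cdsection}

\begin{theorem}\label{cd}
If the edge $e$ joins two distinct interior vertices of a circuit $\H$, then
$$\deg P_\H=\deg P_{\H-e}+\deg P_{\H/e}.$$
\end{theorem}

\begin{proof}
The $e$-coordinate $x_eI_e$ of $P_\H$ vanishes on two hyperplanes of $S_\H$. The hyperplane $\{I_e=0\}$ is $S_{\H-e}$. The hyperplane $\{x_e=0\}$ is $S_{\H/e}$, because Kirchhoff's laws at the two ends of $e$ are equivalent to their sum, which is the law at the merged vertex, together with a formula for $I_e$. On these hyperplanes the remaining coordinates of $P_\H$ are $P_{\H-e}$ and $P_{\H/e}$ respectively.

Choose $q^*$ with $q^*_e=0$ and with its other entries generic. By (b), applied to the hyperplane $\{x_e=0\}$ of $S_{\H-e}$, no point of the fiber $F=P_\H^{-1}(q^*)$ lies on both hyperplanes. So by (a),
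$$|F|=\deg P_{\H-e}+\deg P_{\H/e}.$$

At a point of $F$ exactly one of $x_e,I_e$ is zero. A vector killed by $d(x_eI_e)=x_e\,dI_e+I_e\,dx_e$ is therefore tangent to the hyperplane containing that point, and along this hyperplane $dP_\H$ is injective by (a). Thus $dP_\H$ is invertible on $F$. By the inverse function theorem the points of $F$ have disjoint neighborhoods, each mapped bijectively onto a neighborhood of $q^*$.

Now let $q$ tend to $q^*$ through a sequence of generic points. Eventually $q$ has exactly one preimage in each of these neighborhoods. Eventually it has no other, since by Lemma \ref{compact} below the other preimages would accumulate at a point of $F$. Hence $\deg P_\H=|F|$.
\end{proof}

\begin{lemma}\label{compact}
Let $e$ be as above. Suppose that $q^*_e=0$ and that no nonempty set of the other entries of $q^*$ has sum zero. Then any sequence of states whose powers have no zero entry and tend to $q^*$ has a convergent subsequence.
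\end{lemma}

\begin{proof}
Pass to a subsequence along which every $w_v$ has a limit in $\C\cup\{\infty\}$. Let $w'_v$ be this limit if it is finite, and $0$ otherwise; then $w'$ is a potential. Call an edge \emph{good} if the limits at its ends are finite and distinct, and \emph{bad} otherwise.

On a good edge, $x'_f/x_f\to1$. On a bad edge, either the two limits agree and $x'_f=0$, or exactly one is infinite and $x_f\to\infty$; in both cases $x'_f/x_f\to0$. So in the limit (\ref{tellegen}) reads
$$\sum_{f\text{ bad}}q^*_f=0,$$
and by hypothesis every edge $f\ne e$ is good.

Each interior vertex lies on such an edge, so $w$ converges. For $f\ne e$ the power on $f$ converges and $x_f$ has a nonzero limit, so $I_f$ converges. Finally $I_e$ converges, by Kirchhoff's law at an end of $e$.
\end{proof}

\begin{theorem}[Kenyon--Lam]\label{main}
Let $\G$ have $k\ge2$ boundary vertices, each adjacent to every interior vertex, and fix any distinct complex boundary values. Then a generic $q$ satisfying (\ref{qsum}) has exactly $(-1)^{|V_{int}|}\chi_{\G_{int}}(2-k)$ realizations.
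\end{theorem}

\begin{proof}
By Sections \ref{mobius} and \ref{circuits}, the realizations are the points of $P_\H^{-1}(q)$ off the hyperplanes $\{w_u=0\}$, where $\H=\G\setminus\{v_0\}$. By (a) and (b) there are $\deg P_\H$ of them. So it suffices to prove that
\be\label{degree}\deg P_\H=(-1)^n\chi_{\H_{int}}(2-k)\ee
for every circuit $\H$ with $n$ interior and $k-1$ boundary vertices. We use induction on the number of edges of $\H_{int}$.

If $\H_{int}$ has no edges, the equations (\ref{zsum}) decouple. Let $Q_{ub}$ be the sum of $q$ over the edges from $u$ to the boundary vertex $b$. The equation at $u$ says that $w_u$ is a root of
$$\sum_bQ_{ub}\prod_{b'\ne b}(t-a_{b'})$$
which is not a boundary value. By Lagrange interpolation this polynomial in $t$ ranges over all polynomials of degree at most $k-2$ as $q$ varies. Generically it has $k-2$ distinct roots, none a boundary value. So $\deg P_\H=(k-2)^n$, which is (\ref{degree}) since $\chi_{\H_{int}}(t)=t^n$.

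If $\H_{int}$ has a loop, then one coordinate of $P_\H$ is identically zero, and both sides of (\ref{degree}) vanish. Otherwise pick any edge $e$ of $\H_{int}$. The left side of (\ref{degree}) is the sum of its values for $\H-e$ and $\H/e$, by Theorem \ref{cd}. So is the right side, because $\chi_{\H_{int}}=\chi_{\H_{int}-e}-\chi_{\H_{int}/e}$ and contraction lowers $n$ by one.
\end{proof}

In \cite{KL} genericity is also expressed through algebraic independence. The count does hold whenever the values of $q$ on $\H$ are algebraically independent over the field $K$ generated by the boundary values. Any two such tuples are related by an automorphism of $\C$ fixing $K$, so they have equally many realizations. They are also dense, so one of them is generic in our sense.

For an example, let $\H_{int}$ be a single edge $e=uv$, and let $\H$ have two boundary vertices, named by their values $0$ and $1$. When $q_e=0$ there are two states. The one with $I_e=0$ has
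$$w_u=\frac{q_{u0}}{q_{u0}+q_{u1}},\qquad w_v=\frac{q_{v0}}{q_{v0}+q_{v1}},$$
and the one with $x_e=0$ has
$$w_u=w_v=\frac{q_{u0}+q_{v0}}{q_{u0}+q_{u1}+q_{v0}+q_{v1}}.$$
For small $q_e\ne0$ they move to the $\chi_{\H_{int}}(-1)=2$ solutions of (\ref{zsum}).

\subsection{Orientations and the integral formula}\label{orientsection}

For completeness we deduce Theorems 8 and 9 of \cite{KL}. The arguments here are essentially those of \cite{Var,AK,KL}, written in terms of states.

Given a nonempty simple graph $\Gamma$ and an integer $r\ge1$, form a circuit $\H$ by joining every vertex of $\Gamma$ to $r+1$ boundary vertices with distinct real values. An orientation of $\H$ is \emph{compatible} if it is acyclic, has no interior source or sink, and every directed path between two boundary vertices runs from the higher value to the lower. Let $m=|E(\H)|$, and let $\Delta$ be the simplex of positive conductances $c\in\R^m$ with sum $1$. For positive $c$, let $x(c)$ be the voltages of the potential which is harmonic for $c$, and put $Z(c)=\sum_ec_ex_e(c)^2$.

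\begin{theorem}[Kenyon--Lam]
The number of compatible orientations of $\H$ is
$$|\chi_\Gamma(-r)|=\frac1{|\Delta|}\int_\Delta\frac{\prod_ex_e(c)^2}{Z(c)^m}\,d\mathrm{vol}(c).$$
\end{theorem}

\begin{proof}
By (\ref{degree}), a generic positive $q$ has $|\chi_\Gamma(-r)|$ preimages under $P_\H$. Apply (\ref{tellegen}) to one of them with $w'=\bar w$. Each term $q_f(1-\bar x_f/x_f)$ has nonnegative real part, which is zero only if $x_f$ is real. So $w$ is real. Orient every edge from higher to lower potential. The current along each edge is then positive, so the orientation is compatible.

Conversely, the real potentials inducing a given compatible orientation form an open convex polytope. It is nonempty, because the orientation and the order of the boundary values extend to a common total order. It is bounded, because every interior vertex lies on a directed path between boundary vertices. On this polytope $\sum_eq_e\log|x_e|$ is strictly concave and tends to $-\infty$ at the boundary. It thus has exactly one critical point, that is, one solution of (\ref{zsum}). This proves the count of orientations.

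The formula $c_e=I_e/x_e$ is a diffeomorphism from the real states of positive power to the positive $c$ with all $x_e(c)\ne0$. It turns $P_\H$ into $\Psi(c)=(c_ex_e(c)^2)_e$. The two sets of forms
$$dq_e=x_e\,dI_e+I_e\,dx_e,\qquad x_e^2\,dc_e=x_e\,dI_e-I_e\,dx_e$$
differ by the reflection $(dw,dI)\mapsto(-dw,dI)$, so $|\det d\Psi|=\prod_ex_e^2$. Since $\Psi$ is homogeneous of degree one, the map $\Psi/Z$, from the part of $\Delta$ where all $x_e\neq0$ to $\Delta$, has Jacobian $Z^{-m}\prod_ex_e^2$ and covers almost every point $|\chi_\Gamma(-r)|$ times. The integrand vanishes on the rest of $\Delta$, so a change of variables gives the formula.
\end{proof}

\end{document}
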